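\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{times}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\topicname}{}
\newtheorem{topicinner}[theorem]{\topicname}
\newenvironment{topic}[1]{\renewcommand{\topicname}{#1}\begin{topicinner}}{\end{topicinner}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\md}{\mathsf{mod}(\Lambda)}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\proj}{\mathcal{P}^{\mathrm{fin}}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\Gp}{\mathcal{GP}^{\mathrm{fin}}}
\newcommand{\cA}{\mathcal{A}}
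\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pinf}{{\perp_\infty}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\fpd}{fpd}
\DeclareMathOperator{\FPD}{FPD}

\title{The Auslander--Reiten Condition via Gorenstein Projective Dimension: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moradifar and \v{S}aroch proved that if the finitely generated modules of finite Gorenstein projective dimension over an Artin algebra form a contravariantly finite class, then so do those of finite projective dimension. Their argument rests on the structure theory of tilting-like cotorsion pairs. We give a short proof which constructs the required precovers directly, within the category of finitely generated modules, by using one pushout lemma twice. We then recover the full statement of their theorem, including its tilting module. We also obtain their partial converse, whose extra hypothesis is seen to be necessary, and their finiteness result for the little finitistic dimension of a left artinian ring.

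\medskip
\noindent{\footnotesize\textbf{Keywords:} Contravariant finiteness; Finitistic dimensions; Gorenstein projective dimension; Resolving class; Tilting module.}
\end{abstract}

\section*{Introduction}

The finitistic dimensions of a ring $\Lambda$ record how long a finite projective resolution may have to be. The big one, $\FPD(\Lambda)$, is the supremum of the projective dimensions in the class $\Proj_\infty$ of modules of finite projective dimension. The little one, $\fpd(\Lambda)$, is the same supremum over the subclass $\proj_\infty$ of finitely generated modules. Two conjectures publicized by Bass~\cite{Bass} predict that $\FPD(\Lambda)=\fpd(\Lambda)$ and that $\fpd(\Lambda)<\infty$. For finite-dimensional algebras the first was refuted by Huisgen-Zimmermann~\cite{HZ}, and a counterexample to the second is announced in the recent preprint~\cite{OpenAI}.

A basic sufficient condition for both is the \emph{Auslander--Reiten condition}, that $\proj_\infty$ be contravariantly finite. The following is known about it.
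\begin{itemize}
\item[(I)] It implies $\fpd(\Lambda)<\infty$. This is due to Auslander and Reiten~\cite{AR} for Artin algebras and to Trlifaj~\cite{Tr} for left artinian rings.
\item[(II)] Over an Artin algebra it also implies $\FPD(\Lambda)=\fpd(\Lambda)$, by Huisgen-Zimmermann and Smal{\o}~\cite{HS}. Angeleri H\"ugel and Trlifaj~\cite{AT} explained this by means of tilting modules.
\end{itemize}
Moradifar and \v{S}aroch~\cite{MS} compared this condition with its analogue for the class $\Gp_\infty$ of finitely generated modules of finite Gorenstein projective dimension. Their main result is that, over any Artin algebra,
\begin{equation}\label{eq:main}
\Gp_\infty\text{ is contravariantly finite}\ \Longrightarrow\ \proj_\infty\text{ is contravariantly finite}.
\end{equation}
They proved the converse when the class $\Gp_0$ of finitely generated Gorenstein projective modules is contravariantly finite. They also showed that the hypothesis of~\eqref{eq:main} gives $\fpd(\Lambda)<\infty$ over left artinian rings.

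\paragraph{Main Problem and Summary of Results.}
Although~\eqref{eq:main} concerns only finitely generated modules, its proof in~\cite{MS} passes through a cotorsion pair in the category of all modules. That proof bounds Gorenstein projective dimensions along transfinite filtrations, obtains a tilting module from a theorem of Wang, Li and Hu~\cite{WLH}, shows that this module can be chosen finitely generated, and finally extracts precovers from tilting theory. Our aim is to replace these steps by a direct construction.

The key observation, Lemma~\ref{lem:E}, holds over every Artin algebra. Given a finitely generated module $M$ and an integer $n\geq0$, there is a map $E\to M$, with $E$ finitely generated and $\Ext^1(\Gp_0,E)=0$, through which all maps from modules of projective dimension at most $n$ factor. Now take a $\Gp_\infty$-precover $X\to E$, and embed $X$ in a module $Q\in\proj_\infty$ with Gorenstein projective cokernel. The precover extends to $Q$, and for $n=\fpd(\Lambda)$ the composite
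\[ Q\longrightarrow E\longrightarrow M \]
is a $\proj_\infty$-precover. This is Theorem~\ref{thm:main}. Its proof uses no cotorsion pairs, tilting modules or minimal approximations, and it assumes only the elementary properties of Gorenstein projective modules listed in~\ref{top:GP}.

The theorem in~\cite[Theorem~2.1]{MS} is more general than~\eqref{eq:main} and also asserts the existence of a tilting module. We prove it in full as Theorem~\ref{thm:tilt}, where one of its implications becomes an equivalence. Only there do we use two further textbook results, Wakamatsu's lemma and the Eklof--Trlifaj theorem. The converse of~\eqref{eq:main} is treated in Theorem~\ref{thm:conv} and left artinian rings in Theorem~\ref{thm:art}. We do not revisit the supplementary statements of~\cite[Theorem~2.6]{MS} on possibly infinitely generated precovers of simple modules. No result of~\cite{MS} or~\cite{WLH} is used.

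The tools of Section~1 are known, and their sources are named as they appear. What we believe to be new is the proof of~\eqref{eq:main} through Lemma~\ref{lem:E}.

\section{Preliminaries}

\begin{topic}{Notation and Conventions}\label{top:not}
Throughout, $\Lambda$ is a left artinian ring with Jacobson radical $J$, and modules are left modules. We write $\md$ for the class of finitely generated modules and put $\cC^\fin=\cC\cap\md$ for any class $\cC$. The modules of projective dimension at most $n$ form the class $\Proj_n$. A class in $\md$ is \emph{resolving} if it contains $\proj_0$ and is closed under extensions and kernels of epimorphisms. We let $\cC^\perp$ and $\cC^\pinf$ consist of all modules $N$ with $\Ext^1(\cC,N)=0$ and $\Ext^{\geq1}(\cC,N)=0$, respectively. The classes ${}^\perp\cC$ and ${}^\pinf\cC$ are defined dually. If $\cC$ is closed under syzygies, then $\cC^\perp=\cC^\pinf$.

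Two elementary facts will be used repeatedly.
\begin{itemize}
\item[(E1)] If $0\to K\to W_n\to\cdots\to W_1\to Z\to0$ is exact with all $W_j\in Q^\pinf$, then $\Ext^i(Q,Z)\cong\Ext^{n+i}(Q,K)$ for $i\geq1$.
\item[(E2)] If $0\neq Q\in\md$ and $d=\pd Q<\infty$, then $\Ext^d(Q,\Lambda)\neq0$, because $\Ext^d(Q,-)$ is nonzero and right exact on $\md$.
\end{itemize}
\end{topic}

\begin{topic}{Gorenstein Projective Modules}\label{top:GP}
A \emph{complete resolution} is an exact complex of projective modules which $\Hom(-,P)$ leaves exact for every projective $P$. Its cycle modules are called \emph{Gorenstein projective}. They are \emph{strongly Gorenstein projective} if the complex has the form $\cdots\to P\xrightarrow{\partial}P\xrightarrow{\partial}P\to\cdots$. The least length of a resolution of $X$ by Gorenstein projective modules is denoted by $\Gpd X$. We write $\GP_n$ for the class defined by $\Gpd X\leq n$, and $\GP_\infty$ for the union of these classes. The following facts are standard; see~\cite[Section~2]{Holm}.
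\begin{itemize}
\item[(G1)] $\Ext^i(X,N)=0$ whenever $N\in\Proj_\infty$ and $i>\Gpd X$.
\item[(G2)] $\GP_n$ contains the projectives and is closed under extensions, kernels of epimorphisms and direct summands, for $0\leq n\leq\infty$. For finite $n$, the $n$-th syzygies of its members lie in $\GP_0$.
\item[(G3)] Each $G\in\Gp_0$ embeds in some $P\in\proj_0$ with $P/G\in\Gp_0$.
\end{itemize}
For (G3), embed $G$ in a free module with Gorenstein projective cokernel, pass to a finitely generated free summand containing $G$, and apply (G2).

We call a resolving class $\cX$ \emph{admissible} if $\Gp_0\subseteq\cX\subseteq\Gp_\infty$. For example, $\cX=\Gp_n$ is admissible for $0\leq n\leq\infty$, and then $\cX\cap\Proj_\infty=\proj_n$ by (G1) and (E2).
\end{topic}

The next lemma is the pushout argument of Auslander and Buchweitz~\cite{AB}. For statements in this form see~\cite[Theorem~2.4]{HH} and~\cite[Section~5]{Huang}.

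\begin{lemma}\label{lem:push}
Let $\cA,\cW\subseteq\md$, with $\cA$ closed under extensions. Suppose that every $A\in\cA$ embeds in some $W\in\cW$ with $W/A\in\cA$. If there is an exact sequence $0\to K\to A_n\to\cdots\to A_0\to M\to0$ with all $A_i\in\cA$, then there is an exact sequence
\[ 0\to K\to W_n\to\cdots\to W_1\to A\to M\to0 \]
with $A\in\cA$ and all $W_i\in\cW$.
\end{lemma}

\begin{proof}
For $i=n,\dots,1$ in turn, choose such an embedding $A_i\subseteq W_i$ and replace the map $A_i\to A_{i-1}$ by its pushout $W_i\to A'_{i-1}$. Pushing out along a monomorphism changes neither the kernel nor the cokernel, so the sequence stays exact. The new term $A'_{i-1}$ contains $A_{i-1}$ with quotient $W_i/A_i$. Hence it lies in $\cA$ and can serve as $A_{i-1}$ in the next step.
\end{proof}

\begin{corollary}[{\cite{AB}}]\label{cor:hull}
Let $\cX$ be admissible and $X\in\cX$. There are exact sequences
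\[ 0\to K\to G'\to X\to0\qquad\text{and}\qquad 0\to X\to Q\to G\to0 \]
with $G,G'\in\Gp_0$, $K\in\proj_\infty$ and $Q\in\cX\cap\Proj_\infty$.
\end{corollary}

\begin{proof}
By (G2), $X$ has a finite resolution by modules in $\Gp_0$. By (G3), Lemma~\ref{lem:push} applies with $\cA=\Gp_0$ and $\cW=\proj_0$, and it gives the first sequence. Embed $G'$ in $P\in\proj_0$ with $G=P/G'\in\Gp_0$. Then $Q=P/K$ has finite projective dimension and contains $X=G'/K$ with quotient $G$. In particular $Q\in\cX$.
\end{proof}

\begin{topic}{Approximations}
A map $C\to M$ with $C\in\cC$ is a \emph{$\cC$-precover} if every map from a module in $\cC$ to $M$ factors through it. An epimorphism $C\to M$ with $C\in\cC$ and kernel in $\cC^\perp$ is a precover, called \emph{special}. A class $\cC\subseteq\md$ is \emph{contravariantly finite} if every $M\in\md$ has a $\cC$-precover.
\end{topic}

Auslander and Reiten~\cite[Proposition~3.8]{AR} showed that a contravariantly finite resolving class is controlled by the precovers of the simple modules; see also~\cite{Tr}. We need only the following version, which has a quick proof.

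\begin{lemma}\label{lem:test}
Let $\cX\subseteq\md$ be resolving and let $A\to\Lambda/J$ be an $\cX$-precover.
\begin{enumerate}
\item If $\Ext^i(A,N)=0$ for some module $N$ and some $i\geq1$, then $\Ext^i(\cX,N)=0$.
\item Every $Q\in\cX\cap\Proj_\infty$ satisfies $\pd Q\leq\Gpd A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) follows from (i) with $N=\Lambda$, by (G1) and (E2). For (i), put $F=\Ext^i(-,N)$. We show that $F(f)=0$ for every $f\colon X\to M$ with $X\in\cX$ and $M\in\md$, by induction on the length of $M$. Taking $f=1_X$ then gives the result.

For $M\neq0$, choose an epimorphism $\pi\colon M\to S$ with $S$ simple. As $S$ is a summand of $\Lambda/J$, there is an $\cX$-precover $a\colon A\to S$, so $\pi f=ag$ for some $g\colon X\to A$. Choose an epimorphism $p\colon P\to A$ with $P\in\proj_0$ and a map $q\colon P\to M$ with $\pi q=ap$. In the exact sequence
\[ 0\to X'\xrightarrow{\ u\ }X\oplus P\xrightarrow{(g,p)}A\to0 \]
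we have $X'\in\cX$, and $F(u)$ is injective since $F(A)=0$. The map $(f,q)u$ takes values in $\Ker\pi$, so $F$ annihilates it by induction. Hence $F$ annihilates $(f,q)$, and therefore $f$.
\end{proof}

The rest of this section is needed only for Theorem~\ref{thm:tilt}.

\begin{topic}{Cotorsion Pairs and Tilting Modules}\label{top:tilt}
The \emph{cotorsion pair generated by} $\cS\subseteq\md$ is $(\cL,\cR)$, where $\cR=\cS^\perp$ and $\cL={}^\perp\cR$. We write $\Add(T)$ for the class of summands of direct sums of copies of $T$. A module $T$ is \emph{tilting} if $\pd T<\infty$, $\Add(T)\subseteq T^\pinf$, and there is an exact sequence
\begin{equation}\label{eq:T}
0\to\Lambda\to T_0\to\cdots\to T_m\to0\qquad\text{with all }T_j\in\Add(T).
\end{equation}
We quote two classical results.
\begin{itemize}
\item \emph{Wakamatsu's lemma} (see~\cite[Section~1]{AR}). Over an Artin algebra, if a resolving class $\cC\subseteq\md$ is contravariantly finite and closed under summands, then every $M\in\md$ has a special $\cC$-precover.
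\item \emph{The Eklof--Trlifaj theorem} (\cite{ET}; see~\cite[Chapter~6]{GT}). If $\Lambda\in\cS$, then every module in $\cL$ is a summand of the union of a continuous well-ordered chain $(N_\alpha)$ with $N_0=0$ and all $N_{\alpha+1}/N_\alpha$ in $\cS$, up to isomorphism.
\end{itemize}
\end{topic}

The following is a case of a well-known description of $\cL^\fin$; compare~\cite[Corollary~1.14]{MS}.

\begin{lemma}\label{lem:L}
Let $(\cL,\cR)$ be generated by a syzygy-closed class $\cS$ with $\Gp_0\subseteq\cS\subseteq\Gp_\infty$. Then $\cL={}^\pinf\cR$, $\cR=(\cL^\fin)^\pinf$, and $\cL^\fin$ is admissible.
\end{lemma}

\begin{proof}
The class $\cR=\cS^\pinf$ is closed under cosyzygies, so $\cL={}^\pinf\cR$. Since $\cS\subseteq\cL^\fin$, this gives everything except $\cL^\fin\subseteq\Gp_\infty$.

For a chain $(N_\alpha)$ as above, we claim that the inclusion of any finitely generated submodule $U\subseteq N_\alpha$ factors through a module in $\Gp_\infty$. We use induction on $\alpha$, the zero and limit cases being clear. Given $U\subseteq N_{\alpha+1}$, enlarge it so that $U+N_\alpha=N_{\alpha+1}$, and put $V=U\cap N_\alpha$. The inclusion $V\to N_\alpha$ factors through some $C\in\Gp_\infty$. Then $U\to N_{\alpha+1}$ factors through the pushout of $U\leftarrow V\to C$. This pushout contains $C$ with quotient $U/V\in\cS$, so it lies in $\Gp_\infty$. By the claim and the Eklof--Trlifaj theorem, every module in $\cL^\fin$ is a summand of one in $\Gp_\infty$.
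\end{proof}

\section{Contravariant finiteness of \texorpdfstring{$\Gp_\infty$}{GP}}

We begin with the observation on which the proof rests. It exploits the fact that $(\Gp_0)^\pinf$ contains both the projective and the injective modules. The thick subcategory that these generate is studied in~\cite{BK} and~\cite{DLL}.

\begin{lemma}\label{lem:E}
Let $\Lambda$ be an Artin algebra, $M\in\md$ and $n\geq0$. There is a map $e\colon E\to M$ in $\md$ such that $\Ext^1(\Gp_0,E)=0$ and every map from a module in $\Proj_n$ to $M$ factors through $e$.
\end{lemma}

\begin{proof}
The class $\cA=(\Gp_0)^\pinf\cap\md$ contains the finitely generated projective and injective modules, and it is closed under extensions and cokernels of monomorphisms. Injective envelopes exist in $\md$, so Lemma~\ref{lem:push} applies with $\cW$ the class of finitely generated injective modules. It turns a truncated projective resolution $0\to K\to P_n\to\cdots\to P_0\to M\to0$ in $\md$ into an exact sequence
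\[ 0\to K\to I_n\to\cdots\to I_1\to E\xrightarrow{\ e\ }M\to0 \]
with $E\in\cA$ and all $I_j$ injective. For $Q\in\Proj_n$ we have $\Ext^1(Q,\Ker e)\cong\Ext^{n+1}(Q,K)=0$ by (E1), so every map $Q\to M$ lifts to $E$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Lambda$ be an Artin algebra and $\cX$ an admissible class. If $\cX$ is contravariantly finite, then so is $\cQ=\cX\cap\Proj_\infty$. In particular, if $\Gp_\infty$ is contravariantly finite, then so is $\proj_\infty$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:test}(ii), $\cQ\subseteq\Proj_n$ for some $n$. Given $M\in\md$, take $e\colon E\to M$ as in Lemma~\ref{lem:E} and an $\cX$-precover $x\colon X\to E$. Corollary~\ref{cor:hull} embeds $X$ in some $Q\in\cQ$ with $Q/X\in\Gp_0$. Since $\Ext^1(Q/X,E)=0$, the map $x$ extends to $q\colon Q\to E$.

Any map $Q'\to M$ with $Q'\in\cQ$ lifts to $E$ because $Q'\in\Proj_n$. It then lifts to $X\subseteq Q$ because $Q'\in\cX$. Thus $eq\colon Q\to M$ is a $\cQ$-precover.
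\end{proof}

We now obtain the complete statement of~\cite[Theorem~2.1]{MS}, which is the chain (i)$\Rightarrow$(ii)$\Rightarrow$(iii) below. Theorem~\ref{thm:main} goes from (i) straight to (iii). The passage between (iii) and (ii) is then an adaptation of the classical correspondence between resolving classes and tilting modules~\cite[Section~5]{AR}, which we prove rather than quote. The module $S$ is constructed as by Bennis and Mahdou~\cite{BM}.

\begin{theorem}\label{thm:tilt}
Let $\Lambda$ be an Artin algebra, and let $(\cL,\cR)$ be generated by a syzygy-closed class $\cS$ with $\Gp_0\subseteq\cS\subseteq\Gp_\infty$. Consider the conditions:
\begin{enumerate}
\item $\cL^\fin$ is contravariantly finite;
\item $\cR=(T\oplus S)^\pinf$ with $T$ a finitely generated tilting module and $S$ strongly Gorenstein projective;
\item $\cQ=\cL^\fin\cap\Proj_\infty$ is contravariantly finite.
\end{enumerate}
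Then \textup{(i)}$\Rightarrow$\textup{(iii)}$\Leftrightarrow$\textup{(ii)}.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(iii) is Theorem~\ref{thm:main}, in view of Lemma~\ref{lem:L}. That lemma also shows that $\cQ$ is resolving and closed under summands.

\smallskip
(iii)$\Rightarrow$(ii). Let $A\to\Lambda/J$ be a $\cQ$-precover. Lemma~\ref{lem:test} gives $A^\pinf=\cQ^\pinf$ and $\cQ\subseteq\Proj_n$ for some $n$. Given $Q\in\cQ$, embed it in a finitely generated injective module $I$. By Wakamatsu's lemma there is a special $\cQ$-precover $Q'\to I/Q$, with kernel $Y$ say. Its pullback $W$ along $I\to I/Q$ lies in exact sequences
\[ 0\to Q\to W\to Q'\to0\qquad\text{and}\qquad0\to Y\to W\to I\to0, \]
so $W\in\cQ\cap\cQ^\pinf$. After $n$ such steps the last cokernel lies in $\cQ^\pinf$ by (E1). Thus there is an exact sequence $0\to Q\to W^0\to\cdots\to W^n\to0$ with all $W^j\in\cQ\cap\cQ^\pinf$.

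Let $T$ be the direct sum of the modules $W^j$ obtained for $Q=\Lambda$ and for $Q=A$. Since $\Ext^i(T,-)$ commutes with direct sums, the sequence for $\Lambda$ shows that $T$ is tilting. The sequence for $A$ gives $T^\pinf\subseteq A^\pinf=\cQ^\pinf$, and so $T^\pinf=\cQ^\pinf$.

For each isomorphism class in $\Gp_0$, use (G3) to choose a complete resolution with finitely generated terms. Let $P$ be the direct sum of all terms of all these complexes, with the induced differential $\partial$. Then $S=\Ker\partial$ is strongly Gorenstein projective. It is a direct sum of modules in $\Gp_0$ in which every isomorphism class occurs, so $S^\pinf=(\Gp_0)^\pinf$. The second sequence in Corollary~\ref{cor:hull} now gives
\[ \cR=(\cL^\fin)^\pinf=\cQ^\pinf\cap(\Gp_0)^\pinf=(T\oplus S)^\pinf. \]

(ii)$\Rightarrow$(iii). We have $T\in\cQ$, and $\Add(T)\subseteq\cL\cap\cR$ by (G1) and the definition of a tilting module. Applying (E1) and (E2) to~\eqref{eq:T} gives $\cQ\subseteq\Proj_m$.

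Let $R\in\cR$ and $H=\Hom(T,R)$. By~\eqref{eq:T} we have $T_0/\Lambda\in\cL$, so every map $\Lambda\to R$ extends to $T_0$. Hence the evaluation map $T^{(H)}\to R$ is onto. For its kernel $Y$, the long exact sequence gives $\Ext^1(T,Y)=0$ and $\Ext^{\geq2}(T\oplus S,Y)=0$. As $S$ is its own syzygy, also $\Ext^1(S,Y)=0$, and so $Y\in\cR$. Therefore any map from a module $Q\in\cQ$ to $R$ lifts to $T^{(H)}$, and thus factors through a finite power of $T$.

Choose $u\colon Q\to T^r$ whose components generate $\Hom(Q,T)$ over the centre of $\Lambda$. By the previous paragraph, $\Hom(u,R)$ is onto for all $R\in\cR$. Taking $R$ injective shows that $u$ is a monomorphism, and it follows that $\Ext^1(\Coker u,\cR)=0$. Thus $\Coker u\in\cQ$. We may therefore apply Lemma~\ref{lem:push}, with $\cA=\cQ$ and $\cW=\{T^r\mid r\geq0\}$, to a truncated projective resolution of any $M\in\md$. It gives an exact sequence
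\[ 0\to K\to W_m\to\cdots\to W_1\to Q_M\to M\to0 \]
with $Q_M\in\cQ$ and all $W_j\in\cR$. By (E1), $Q_M\to M$ is a special $\cQ$-precover.
\end{proof}

We turn to the converse of~\eqref{eq:main}. For $\cX=\Gp_n$ with $0\leq n\leq\infty$, the ``if'' part below is the contravariant finiteness statement of~\cite[Theorem~2.4]{MS}. Its proof is the pullback argument behind the extension theorems of~\cite{SS} and~\cite{GeT}, applied directly to Corollary~\ref{cor:hull}.

\begin{theorem}\label{thm:conv}
Over an Artin algebra, an admissible class $\cX$ is contravariantly finite if and only if both $\Gp_0$ and $\cQ=\cX\cap\Proj_\infty$ are contravariantly finite.
\end{theorem}

\begin{proof}
Let $M\in\md$. If $\cX$ is contravariantly finite, then so is $\cQ$ by Theorem~\ref{thm:main}. Moreover, if $X\to M$ is an $\cX$-precover and $G'\to X$ is as in Corollary~\ref{cor:hull}, then $G'\to X\to M$ is a $\Gp_0$-precover by (G1).

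Conversely, embed $M$ in a finitely generated injective module $I$ and take a $\Gp_0$-precover $G_0\to I/M$. The pullback $Y=I\times_{I/M}G_0$ contains $M$ with quotient $G_0$. Take a $\cQ$-precover $Q_0\to Y$, which is onto since $\Lambda\in\cQ$, and let $X_0\subseteq Q_0$ be the preimage of $M$. Then $X_0$ is the kernel of an epimorphism $Q_0\to G_0$, so $X_0\in\cX$.

Given $f\colon X\to M$ with $X\in\cX$, take $0\to X\to Q\to G\to0$ as in Corollary~\ref{cor:hull}, and extend $f$ to a map $Q\to I$. The induced map $G\to I/M$ lifts to $G_0$, and we obtain a map $Q\to Y$ extending $f$. This lifts to $Q_0$, and the lift sends $X$ into $X_0$. Hence $X_0\to M$ is an $\cX$-precover.
\end{proof}

\begin{remark}
The description of $\Gp_n$ in~\cite[Theorem~2.4]{MS} can also be read off from Corollary~\ref{cor:hull}. For $X\in\Gp_n$, pull back $Q\to G$ along an epimorphism $P\to G$ with $P\in\proj_0$ and kernel $\Omega G$. This gives an exact sequence $0\to\Omega G\to X\oplus P\to Q\to0$ with $\Omega G\in\Gp_0$ and $Q\in\proj_n$.
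\end{remark}

Finally, Corollary~\ref{cor:hull} and Lemma~\ref{lem:test} hold over any left artinian ring, and they give the remaining implication of~\cite{MS} at once.

\begin{theorem}\label{thm:art}
Let $\Lambda$ be left artinian. If $\Lambda/J$ has a $\Gp_\infty$-precover $A\to\Lambda/J$, in particular if $\Gp_\infty$ is contravariantly finite, then $\fpd(\Lambda)=\Gpd A<\infty$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:test}(ii) gives $d:=\fpd(\Lambda)\leq\Gpd A<\infty$. By Corollary~\ref{cor:hull}, $A$ is the kernel of an epimorphism from a module in $\proj_d$ onto one in $\Gp_0$. Hence $\Gpd A\leq d$ by (G2).
\end{proof}

\end{document}
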